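# Locally compact geodesic Ptolemy spaces of finite dimension are CAT(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Schroeder proved that a geodesic Ptolemy space homeomorphic to $\mathbb R\times[0,1]$ and bounded by parallel lines is a flat strip. Their theorem was a test case for the question whether proper geodesic Ptolemy spaces are CAT(0). We answer this question affirmatively for all spaces of finite topological dimension and for all spaces with extendable geodesics. The flat strip theorem and the splitting of parallel sets follow in these spaces.

## 1. Introduction

A metric space $X$ is a *Ptolemy space* if
$$|xy|\,|zw|\le |xz|\,|yw|+|xw|\,|yz|\qquad\text{for all }x,y,z,w\in X .$$
Every CAT(0) space is a geodesic Ptolemy space. The converse is false: Foertsch, Lytchak and Schroeder [FLS] constructed complete geodesic Ptolemy spaces that are not uniquely geodesic. Their examples are not locally compact, which leaves the following question ([FS, §1.2], [MS, §1]).

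> **Question.** Is every proper geodesic Ptolemy space CAT(0)?

### Previous results

Proper geodesic Ptolemy spaces are uniquely geodesic [FLS] and strictly distance convex [FS]. To my knowledge, the best results giving the CAT(0) property for a geodesic Ptolemy space $X$ cover the following cases.

- $X$ is a complete Riemannian or Finsler manifold (Buckley, Falk and Wraith [BFW], following earlier work of Kay).
- $X$ is a metric simplicial complex satisfying mild conditions (Buckley, McDougall and Wraith [BMW]).
- $X$ is Busemann convex (Foertsch, Lytchak and Schroeder [FLS]).
- $X$ is a topological manifold with a proper cocompact isometric action of a virtually polycyclic group. Then $X$ is Euclidean (Foertsch and Schroeder [FS]).
- $X$ is a connected topological surface whose boundary consists of two parallel geodesic lines. Then $X$ is a flat strip (Miao and Schroeder [MS]).

As in [MS], unit speed lines $c_0,c_1$ are *parallel* if $|c_0(t)c_1(t)|=o(|t|)$ as $t\to\pm\infty$.

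### New results

Dimension always means covering dimension. We say that *geodesics are extendable* if every nonconstant geodesic $[a,b]\to X$ extends to a local geodesic on some interval $[a,b+\varepsilon]$. Completeness is not assumed in any of the following statements.

**Theorem A.** *Let $X$ be a locally compact geodesic Ptolemy space. Each of the following conditions implies that $X$ is CAT(0).*

1. *$X$ has finite dimension or, more generally, every compact subset of $X$ is a countable union of closed finite-dimensional sets.*
2. *Geodesics in $X$ are extendable.*

Condition 1 is purely topological. It holds for all topological manifolds, with or without boundary, and for all locally finite polyhedra. No regularity of the metric is required. Theorem A gives the following extension of the theorem of Miao and Schroeder.

**Theorem B.** *Let $X$ satisfy the hypotheses of Theorem A, with either condition. Then the convex hull of any two parallel lines in $X$ is isometric to a Euclidean strip $\mathbb R\times[0,a]$. The union of all lines parallel to a given line is convex and is isometric to a product $\mathbb R\times Y$, where $Y$ is CAT(0).*

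Thus the dimension is arbitrary, and the two lines are no longer assumed to bound a convex surface. Both theorems follow from a restriction on all possible counterexamples. An *$n$-cube* is a subspace homeomorphic to $[0,1]^n$.

**Theorem C.** *Let $X$ be a locally compact geodesic Ptolemy space that is not CAT(0). Then there is a nonempty compact set $Z\subset X$ such that every nonempty relatively open subset of $Z$ contains an $n$-cube for every $n$.*

I do not settle the Question for the infinite-dimensional spaces that Theorem C leaves possible.

### Method

Put $d_p=|p\,\cdot|$ and $f_p=\frac12d_p^2$. By a theorem of Berg and Nikolaev, it suffices to show that $f_p-f_q$ is $|pq|$-Lipschitz for all $p,q$. Suppose that $d_p,d_q$ have values $s,t$ and differentials $\xi,\eta$ at some point. The desired bound reads $\|s\xi-t\eta\|\le|pq|$, whereas the Ptolemy inequality gives $\|t\xi-s\eta\|\le |pq|$. The two bounds agree if $\xi,\eta$ are unit vectors of a Euclidean space.

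The work lies in finding a point where this calculation is valid and where a failure of the CAT(0) condition is still visible. We encode the failure as an open condition on convex functions (§3). From the minimizers of these functions we build a cell of maximal dimension. Maximality forces the cell to be bi-Lipschitz (§4) and to detect the slopes of convex functions on the ambient space (§5).

Building cells from minimizers is inspired by Kleiner's barycentric simplices [Kl]. Applying Schoenberg's theorem to an infinitesimal normed space follows [FLS] and [MS]. The embedding by distance functions in §6 is in the spirit of Berestovskii [Be].

## 2. Preliminaries

Geodesics are parametrized by arclength. A function is *convex* if it is convex along every geodesic. A set is *convex* if it contains every geodesic joining two of its points. For $a\in\mathbb R^n$, $|a|$ is the standard norm.

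We use the following published results.

**(R1)** ([FLS, Theorem 1.2], [FS, Theorem 1.5].) A proper geodesic Ptolemy space is uniquely geodesic and strictly distance convex. Of the second property we need only that no function $d_o$ is constant on a nondegenerate geodesic segment.

**(R2)** (Berg and Nikolaev [BN]; see also [Sa].) A geodesic space is CAT(0) if and only if all points $x,x',p,q$ satisfy
$$|xp|^2+|x'q|^2\le |xq|^2+|x'p|^2+|xx'|^2+|pq|^2 .$$

**(R3)** (Schoenberg [Sch].) A norm whose metric is Ptolemy comes from an inner product.

**(R4)** (Kirchheim [Ki].) Let $\sigma$ be a Lipschitz map from an open ball in $\mathbb R^n$ to a metric space. For almost every $y$ there is a seminorm $\|\cdot\|_y$ on $\mathbb R^n$ such that
$$|\sigma(y+v)\,\sigma(y+v')|=\|v-v'\|_y+o(|v|+|v'|).$$

Let $X$ be a geodesic Ptolemy space. If $m$ lies on a geodesic from $x$ to $y$, then
$$|xy|\,|pm|\le|my|\,|px|+|xm|\,|py|.$$
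Hence $d_p$ and $f_p$ are convex, and closed balls are convex.

**Lemma 2.1.** *If $K\subset X$ is compact and convex and $o\in K$, then $f_o$ is strictly convex on $K$.*

*Proof.* Otherwise $f_o$ is affine on a nondegenerate segment in $K$. For points $x,y$ of this segment, with midpoint $m$,
$$d_o(m)^2\le\Big(\frac{d_o(x)+d_o(y)}2\Big)^2\le\frac{d_o(x)^2+d_o(y)^2}{2}=d_o(m)^2 .$$
So $d_o(x)=d_o(y)$. This contradicts (R1) applied to $K$. ∎

## 3. Encoding the failure of CAT(0)

Throughout §§3–5, $X$ is a locally compact geodesic Ptolemy space that is not CAT(0).

By (R2) there are points $p,q,x,x'$ such that the function
$$\varphi=f_p-f_q$$
satisfies
$$\varphi(x)-\varphi(x')>\tfrac12\big(|xx'|^2+|pq|^2\big)\ge|pq|\,|xx'|.$$
Along a geodesic from $x$ to $x'$, the functions $f_p$ and $f_q$ are Lipschitz. So there is an interior point $o$ of this geodesic at which both are differentiable along it and the derivative of $\varphi$ is less than $-|pq|$.

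Fix $R>0$ such that the closed ball $K=\bar B(o,R)$ is compact. Let $\gamma:[-\ell,\ell]\to K$ be a piece of the geodesic with $\gamma(0)=o$ and $\ell>0$. Then
$$(\varphi\circ\gamma)'(0)<-|pq|. \tag{1}$$
From now on, functions on $X$ are restricted to $K$. The points $p,q$ need not lie in $K$.

For a Lipschitz function $k:K\to\mathbb R$ and $x\in K$, define the *slope*
$$\operatorname{sl}(k,x)=\min\{\lambda\ge0:\ k(x)-k(w)\le\lambda|xw|\ \text{ for all }w\in K\}.$$
It vanishes exactly when $x$ minimizes $k$. It is positively homogeneous in $k$, and
$$|\operatorname{sl}(k+l,x)-\operatorname{sl}(k,x)|\le\operatorname{Lip}(l). \tag{2}$$

Let $\mathcal C$ be the cone of convex Lipschitz functions on $K$, and put
$$\mathcal A=f_o+f_q+\mathcal C .$$
Both sets carry the topology of uniform convergence. Note that
$$\mathcal A+\mathcal C\subset\mathcal A,\qquad \mathcal A+\varphi\subset\mathcal C .$$
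By Lemma 2.1, every $G\in\mathcal A$ has a unique minimizer $z(G)\in K$. By uniqueness and compactness, the map $z:\mathcal A\to K$ is continuous. Define
$$\mathcal B=\{G\in\mathcal A:\ |o\,z(G)|<R\ \text{ and }\ \operatorname{sl}(G+\varphi,z(G))>|pq|\}.$$

**Lemma 3.1.** *The set $\mathcal B$ is nonempty and open in $\mathcal A$.*

*Proof.* The slope condition says that some $w\in K$ satisfies
$$(G+\varphi)(z(G))-(G+\varphi)(w)>|pq|\,|z(G)\,w|.$$
For fixed $w$, both sides are continuous in $G$. So $\mathcal B$ is open.

To find an element, put $u_\pm=\gamma(\pm\ell)$ and $\alpha=(f_q\circ\gamma)'(0)$, and let
$$H=f_o+f_q+\alpha d_{u_+},\qquad E=d_{u_-}+d_{u_+}-2\ell .$$
Then $E\ge0$. By uniqueness of geodesics in $K$, the zero set of $E$ is the image of $\gamma$. Since $d_{u_+}(\gamma(t))=\ell-t$, the function $H\circ\gamma$ is strictly convex and has derivative $0$ at $0$. Hence $o$ is the unique minimizer of $H$ on $\{E=0\}$.

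For integers $j\ge|\alpha|$ we have $G_j=H+jE\in\mathcal A$. The points $z_j=z(G_j)$ satisfy $H(z_j)+jE(z_j)\le H(o)$. At any accumulation point we therefore have $E=0$ and $H\le H(o)$. Thus $z_j\to o$.

By (1), for some small $t>0$ the point $w=\gamma(t)$ satisfies
$$(H+\varphi)(o)-(H+\varphi)(w)>|pq|\,|ow|.$$
Since $E(w)=0\le E(z_j)$, for large $j$ we obtain
$$(G_j+\varphi)(z_j)-(G_j+\varphi)(w)\ge(H+\varphi)(z_j)-(H+\varphi)(w)>|pq|\,|z_jw| .$$
So $G_j\in\mathcal B$ for large $j$. ∎

Let $Z\subset K$ be the closure of $z(\mathcal B)$. We prove Theorem C for this set, by contradiction.

**Standing assumption for §§4–5.** *There are an open set $W\subset K$ meeting $Z$ and an integer $N$ such that $Z\cap W$ contains no $N$-cube.*

Then
$$\mathcal W=\{G\in\mathcal B:\ z(G)\in W\}$$
is nonempty and open in $\mathcal A$.

## 4. Frames

**Definition.** An *$n$-frame* is a pair $(G,F)$, where $G\in\mathcal W$ and $F:K\to\mathbb R^n$ is Lipschitz, such that for all sufficiently small $a\in\mathbb R^n\setminus\{0\}$,
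$$G+a\cdot F\in\mathcal A\qquad\text{and}\qquad z(G+a\cdot F)\ne z(G).$$

We allow $n=0$, with $\mathbb R^0=\{0\}$. Every $G\in\mathcal W$ gives a $0$-frame. Write $\mathcal C_\varepsilon=\{h\in\mathcal C:\|h\|_\infty\le\varepsilon\}$.

**Lemma 4.1.** *Let $(G,F)$ be an $n$-frame. There are $r,\varepsilon>0$ and an open ball $\Omega\subset\mathbb R^n$ centred at $F(z(G))$ with the following properties.*

1. *$G+h+a\cdot F\in\mathcal W$ whenever $h\in\mathcal C_\varepsilon$ and $|a|\le r$.*
2. *For $h\in\mathcal C_\varepsilon$ and $y\in\Omega$, the function $G+h$ has a unique minimizer $\sigma_h(y)$ on the fibre $F^{-1}(y)$. Moreover $\sigma_h(y)=z(G+h+a\cdot F)$ for some $a$ with $|a|<r$.*
3. *The map $(h,y)\mapsto\sigma_h(y)$ is continuous on $\mathcal C_\varepsilon\times\Omega$.*

*Proof.* Property 1 holds for small $r,\varepsilon$, because $\mathcal A+\mathcal C\subset \mathcal A$ and $\mathcal W$ is open in $\mathcal A$. If $n=0$, the other properties hold with $\sigma_h(0)=z(G+h)$. So let $n\ge1$.

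Subtracting a constant from $F$, we may assume $F(z(G))=0$. Take $r$ so small that $z(G+a\cdot F)\neq z(G)$ for $0<|a|\le r$. Put
$$\Psi_h(a)=\min_K\,(G+h+a\cdot F).$$
This function is continuous in $a$. For $|a|,|a'|\le r$, writing $z_a=z(G+h+a\cdot F)$, we have
$$(a'-a)\cdot F(z_{a'})\le\Psi_h(a')-\Psi_h(a)\le(a'-a)\cdot F(z_a).$$
Since $z_a$ is continuous in $a$, the function $\Psi_h$ is differentiable on $\{|a|<r\}$, with gradient $F(z_a)$.

For $|a|=r$, the function $G+a\cdot F$ takes the value $\Psi_0(0)$ at $z(G)$, which is not its minimizer. By compactness there is $\delta>0$ with
$$\Psi_0(a)\le\Psi_0(0)-4\delta\qquad\text{for }|a|=r .$$
Decrease $\varepsilon$ so that $\varepsilon\le\delta$, and let $\Omega=\{|y|<\delta/r\}$.

Let $h\in\mathcal C_\varepsilon$ and $y\in\Omega$. The function $a\mapsto\Psi_h(a)-a\cdot y$ is at least $\Psi_0(0)-\delta$ at $0$, and at most $\Psi_0(0)-2\delta$ on $\{|a|=r\}$. It therefore has an interior maximum point $a$, and there $F(z_a)=y$. On $F^{-1}(y)$ the functions $G+h$ and $G+h+a\cdot F$ differ by a constant. So $z_a$ is the unique minimizer of $G+h$ on this fibre, which proves property 2.

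For property 3, let $(h_j,y_j)\to(h,y)$, and choose $a_j$ as in property 2. Along any subsequence on which $a_j$ converges, say to $a$, the points $\sigma_{h_j}(y_j)$ converge to $z(G+h+a\cdot F)$. This limit lies in $F^{-1}(y)$, so it equals $\sigma_h(y)$. Since $(a_j)$ is bounded, continuity follows. ∎

We have $F\circ\sigma_0=\mathrm{id}_\Omega$, so $\sigma_0$ is a topological embedding. By properties 1 and 2, its image lies in $Z\cap W$. Hence $n<N$ for every $n$-frame.

**From now on, $n$ is the largest integer for which an $n$-frame exists.**

**Lemma 4.2 (rigidity).** *For every $n$-frame, in the notation of Lemma 4.1, we have $\sigma_h=\sigma_0$ for all $h\in\mathcal C_\varepsilon$.*

*Proof.* Suppose $\sigma_h(y_1)\ne\sigma_0(y_1)$. These points are the unique minimizers of $G+h$ and of $G$ on the same fibre. Hence
$$h(\sigma_h(y_1))<h(\sigma_0(y_1)).$$
By continuity there are an open neighbourhood $\Omega'\subset\Omega$ of $y_1$ and a nonempty open interval $J$ such that
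$$h(\sigma_h(y))<t<h(\sigma_0(y))\qquad\text{for all }(y,t)\in\Omega'\times J .$$
For each such $(y,t)$, the intermediate value theorem gives $s\in(0,1)$ with $h(\sigma_{sh}(y))=t$.

Put
$$\hat F=(F,h):K\to\mathbb R^{n+1},\qquad U=\{|a|<r\}\times(0,1).$$
By Lemma 4.1, $G+b\cdot\hat F\in\mathcal W$ for all $b\in U$. By the previous paragraph and Lemma 4.1(2), for every $\hat y\in\Omega'\times J$ the equation
$$\hat F\big(z(G+b\cdot\hat F)\big)=\hat y \tag{3}$$
has a solution $b\in U$.

We claim that the solution is unique for some $\hat y$. Consider
$$\Phi(\hat y)=\sup_{b\in U}\Big[\min_K\,(G+b\cdot\hat F)-b\cdot\hat y\Big].$$
This is a finite convex function on $\mathbb R^{n+1}$. Suppose $b$ solves (3), and let $x=z(G+b\cdot\hat F)$. The bracket equals $G(x)$ at $b$. For any other element of $U$ it is at most $G(x)$, as one sees by evaluating at $x$. So $b$ attains the supremum, and $-b$ is a subgradient of $\Phi$ at $\hat y$.

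Choose $\hat y\in\Omega'\times J$ at which $\Phi$ is differentiable. Then (3) has exactly one solution $b\in U$. In particular, no other element of $U$ gives the same minimizer as $b$. Therefore $(G+b\cdot\hat F,\hat F)$ is an $(n+1)$-frame, contrary to the choice of $n$. ∎

Fix an $n$-frame $(G,F)$, with $r,\varepsilon,\Omega$ as in Lemma 4.1, and write $\sigma=\sigma_0$.

**Lemma 4.3.** *The map $\sigma:\Omega\to K$ is a bi-Lipschitz embedding.*

*Proof.* Its left inverse $F$ is Lipschitz, so we need only show that $\sigma$ is Lipschitz. Let $x=\sigma(y)$ and $x'=\sigma(y')$, and put
$$h=\frac{\varepsilon}{2R}\,d_{x'}\in\mathcal C_\varepsilon.$$
By Lemma 4.2, $x=\sigma_h(y)$. So there are $a,a'$ of norm less than $r$ such that $x$ minimizes $G+h+a\cdot F$ and $x'$ minimizes $G+a'\cdot F$ on $K$. Hence
$$G(x)+\frac{\varepsilon}{2R}|xx'|+a\cdot y\le G(x')+a\cdot y',$$
$$G(x')+a'\cdot y'\le G(x)+a'\cdot y .$$
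Adding these inequalities gives
$$\frac{\varepsilon}{2R}|xx'|\le(a-a')\cdot(y'-y)\le2r\,|y-y'| .\qquad ∎$$

## 5. Proof of Theorem C

### 5.1. A point of differentiability

Given $y_*\in\Omega$, put $z_*=\sigma(y_*)$. Let $\mathcal D$ be the vector space of Lipschitz functions $k$ on $K$ for which $k\circ\sigma$ is differentiable at $y_*$. For $k\in\mathcal D$, write
$$Dk=\nabla(k\circ\sigma)(y_*)\in\mathbb R^n .$$
Since $F\circ\sigma=\mathrm{id}$, we have $a\cdot F\in\mathcal D$ and $D(a\cdot F)=a$.

**Lemma 5.1.** *There are a point $y_*\in\Omega$ and an inner product norm $\|\cdot\|_*$ on $\mathbb R^n$ with the following properties.*

1. *$G,d_p,d_q\in\mathcal D$.*
2. *$\|Dk\|_*\le\operatorname{sl}(k,z_*)$ for all $k\in\mathcal D$. In particular, $Dk=0$ if $z_*$ minimizes $k$.*
3. *For every $\xi\in\mathbb R^n$ and $\delta>0$ there is $x\in K$ with $d_x\in\mathcal D$ and $\big|\,\xi+\|\xi\|_*\,Dd_x\big|<\delta$.*

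*Proof.* For $n=0$ all differentials are zero and there is nothing to prove. Let $n\ge1$. Choose a dense sequence $(x_i)$ in $K$, and put $g_i=d_{x_i}\circ\sigma$.

By Lemma 4.3 and Rademacher's theorem, at almost every $y\in\Omega$ the functions $G\circ\sigma$, $d_p\circ\sigma$, $d_q\circ\sigma$ and all $g_i$ are differentiable, and (R4) holds. At almost every such point we also have
$$\|v\|_y=\sup_i\,\nabla g_i(y)\cdot v\qquad\text{for all }v\in\mathbb R^n. \tag{4}$$

Formula (4) is standard (compare [AK]), and we recall its proof. Denote its right side by $m_v(y)$. Then $m_v(y)\le\|v\|_y$, because each $d_{x_i}$ is $1$-Lipschitz. Now fix $v\neq0$. On almost every line parallel to $v$, every segment $[y,y+tv]\subset\Omega$ with $t>0$ satisfies
$$|\sigma(y)\,\sigma(y+tv)|=\sup_i\big(g_i(y+tv)-g_i(y)\big)\le\int_0^t m_v(y+\tau v)\,d\tau .$$
Lebesgue's differentiation theorem and Fubini's theorem give $\|v\|_y\le m_v(y)$ for almost every $y$. Apply this to all $v\in\mathbb Q^n$. Both sides of (4) are Lipschitz in $v$, so (4) follows.

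Let $y_*$ be a point with all these properties, and write $\|\cdot\|=\|\cdot\|_{y_*}$. This is a norm, since $\sigma$ is bi-Lipschitz. Apply the Ptolemy inequality to four points $\sigma(y_*+tv_j)$, divide by $t^2$, and let $t\to0$. This shows that $\|\cdot\|$ is Ptolemy. By (R3) it is an inner product norm, and so is its dual
$$\|\xi\|_*=\max_{\|v\|=1}\xi\cdot v .$$

Property 1 holds by the choice of $y_*$. Property 2 holds because, for $\|v\|=1$,
$$Dk\cdot v=\lim_{t\downarrow0}\frac{k(z_*)-k(\sigma(y_*-tv))}{|z_*\,\sigma(y_*-tv)|}\le\operatorname{sl}(k,z_*).$$

For property 3, any $x_i$ works if $\xi=0$. Otherwise we may assume $\|\xi\|_*=1$. Choose $v$ with $\|v\|=1$ and $\xi\cdot v=-1$. By (4) there is a sequence of covectors $Dd_{x_i}$, all of dual norm at most $1$, whose values at $v$ tend to $1$. For an inner product norm, $-\xi$ is the only covector of dual norm at most $1$ with value $1$ at $v$. So the sequence converges to $-\xi$. ∎

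Fix $y_*$ as in Lemma 5.1. By Lemma 4.1 there is $a_*$ with $|a_*|<r$ such that
$$G_*=G+a_*\cdot F\in\mathcal W\qquad\text{and}\qquad z(G_*)=z_* .$$
Put $\rho=r-|a_*|>0$ and $P=G_*+\varphi$. Then
$$G_*+a\cdot F\in\mathcal A\qquad\text{for }|a|<\rho . \tag{5}$$
Moreover $DG_*=0$ by Lemma 5.1(2), and
$$P\in\mathcal C\cap\mathcal D,\qquad DP=D\varphi,\qquad \operatorname{sl}(P,z_*)>|pq| . \tag{6}$$

### 5.2. Slopes are detected on the cell

Lemma 4.2 concerns small perturbations. The next lemma extends it to large perturbations whose differential is small.

**Lemma 5.2.** *Let $h\in\mathcal C\cap\mathcal D$ satisfy $|Dh|<\rho$, and put $h^\circ=h-Dh\cdot F$. Suppose that*
$$\operatorname{sl}(P+th^\circ,z_*)>|pq|\qquad\text{for all }t\in[0,1]. \tag{7}$$
*Then $z_*$ minimizes $G_*+h^\circ$.*

*Proof.* For $t\in[0,1]$ put $G_t=G_*+th^\circ$. Then $DG_t=0$. By (5) and the inclusion $\mathcal A+\mathcal C\subset\mathcal A$, we have $G_t+a\cdot F\in\mathcal A$ whenever $|a|<\rho-|Dh|$.

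The set $\{t\in[0,1]:z(G_t)=z_*\}$ is closed and contains $0$. Let $t$ be its maximum, and suppose $t<1$.

We check that $(G_t,F)$ is an $n$-frame. First, $G_t\in\mathcal W$ by (7), since $z(G_t)=z_*$ and $G_t+\varphi=P+th^\circ$. Second, for $a\ne0$ we have $D(G_t+a\cdot F)=a\neq0$, so $z_*$ does not minimize $G_t+a\cdot F$.

Apply Lemmas 4.1 and 4.2 to this new frame, at the centre $y_*=F(z_*)$ of its ball. The minimizer of $G_t$ on $F^{-1}(y_*)$ is $z_*$. So for every small $\tau>0$ there is $a\in\mathbb R^n$ such that $z_*$ minimizes $G_t+\tau h+a\cdot F$ on $K$. Applying $D$ gives $a=-\tau Dh$. Thus $z_*$ minimizes $G_{t+\tau}$, contrary to the choice of $t$. ∎

**Proposition 5.3.** *For every $k\in\mathcal C\cap\mathcal D$ we have $\operatorname{sl}(k,z_*)=\|Dk\|_*$.*

*Proof.* Put $\lambda=\operatorname{sl}(k,z_*)$ and $c=\|Dk\|_*$. By Lemma 5.1(2), $\lambda\ge c$. Suppose $\lambda>c$. Let
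$$L=\operatorname{Lip}(G_*)+\rho\operatorname{Lip}(F),$$
and choose $M>0$ with $M(\lambda-c)>L$. By Lemma 5.1(3) there is $x\in K$ such that
$$h=M(k+c\,d_x)\in\mathcal C\cap\mathcal D\qquad\text{and}\qquad|Dh|<\rho .$$
By (2),
$$\operatorname{sl}(G_*+h^\circ,z_*)\ge M\lambda-Mc-L>0 .$$
So $z_*$ does not minimize $G_*+h^\circ$. This contradicts Lemma 5.2 once we have verified (7). We do so in two stages.

*The case $k=P$.* Here
$$P+th^\circ=(1+tM)P+t\,(Mc\,d_x-Dh\cdot F).$$
By (2) and (6),
$$\operatorname{sl}(P+th^\circ,z_*)\ge(1+tM)\lambda-t(Mc+L)\ge\lambda>|pq| .$$
So (7) holds, and the proposition is proved for $k=P$. In view of (6), this gives
$$\|D\varphi\|_*=\|DP\|_*>|pq| . \tag{8}$$

*The general case.* Since $Dh^\circ=0$, Lemma 5.1(2) and (8) give
$$\operatorname{sl}(P+th^\circ,z_*)\ge\|DP\|_*>|pq| .$$
So (7) holds again. ∎

### 5.3. The contradiction

Put $s=|z_*p|$, $t=|z_*q|$, $\xi=Dd_p$ and $\eta=Dd_q$. By (8),
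$$\|s\xi-t\eta\|_*>|pq| . \tag{9}$$
Both $\xi$ and $\eta$ have dual norm at most $1$. If $z_*$ were $p$ or $q$, the left side of (9) would therefore be at most $|pq|$. So $z_*\ne p,q$.

Since $|oz_*|<R$, geodesics from $z_*$ to $p$ and to $q$ stay in $K$ for a positive time. Hence $\operatorname{sl}(d_p,z_*)=\operatorname{sl}(d_q,z_*)=1$, and Proposition 5.3 gives
$$\|\xi\|_*=\|\eta\|_*=1 .$$

Let $k=t\,d_p-s\,d_q$, so that $k(z_*)=0$. For $w\in K$, the Ptolemy inequality gives
$$k(z_*)-k(w)=|z_*p|\,|wq|-|z_*q|\,|wp|\le|pq|\,|z_*w| .$$
Thus $\operatorname{sl}(k,z_*)\le|pq|$, and Lemma 5.1(2) yields $\|t\xi-s\eta\|_*\le|pq|$. Since $\xi$ and $\eta$ are unit vectors for an inner product,
$$\|s\xi-t\eta\|_*^2=s^2+t^2-2st\langle\xi,\eta\rangle_*=\|t\xi-s\eta\|_*^2\le|pq|^2 .$$
This contradicts (9). The standing assumption is therefore false, and Theorem C is proved. ∎

## 6. Consequences

**Proof of Theorem A.** Suppose $X$ is not CAT(0), and let $Z$ be given by Theorem C.

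*Condition 1.* The compact set $Z$ is a countable union of closed finite-dimensional sets. By Baire's theorem, one of them contains a nonempty relatively open subset of $Z$. It then contains cubes of every dimension, which is impossible.

*Condition 2.* Local geodesics in $X$ are geodesics (see also [FS, Lemma 2.2]). Indeed, if $c$ is a local geodesic, then $t\mapsto|c(a)c(t)|$ is convex and $1$-Lipschitz for $t\ge a$, with initial slope $1$. So it equals $t-a$.

Take $o\in Z$ and $R>0$ such that $\bar B(o,2R)$ is compact. Let $p_1,\dots,p_m$ be an $R/4$-net in this ball. Let $x\ne y$ be points of the open ball $B(o,R/2)$.

Every extension beyond $y$ of a geodesic from $x$ to $y$, of total length at most $R$, stays in $\bar B(o,2R)$. By compactness and Zorn's lemma there is a maximal such extension, defined on a closed interval. By extendability it has length $R$. Its endpoint $p$ satisfies $|xp|=R$ and $|yp|=R-|xy|$.

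Choose $i$ with $|pp_i|\le R/4$, so that $|xp_i|\ge3R/4$. The Ptolemy inequality gives
$$R\,|yp_i|\le|xp_i|\,(R-|xy|)+\tfrac R4|xy| .$$
It follows that
$$|xp_i|-|yp_i|\ge\tfrac12|xy| .$$
Hence $(d_{p_1},\dots,d_{p_m})$ is a bi-Lipschitz embedding of $B(o,R/2)$ in $\mathbb R^m$. So $Z\cap B(o,R/2)$ contains no $(m+1)$-cube, a contradiction. ∎

**Proof of Theorem B.** By Theorem A, $X$ is CAT(0). For parallel lines $c_0,c_1$, the function $t\mapsto|c_0(t)c_1(t)|$ is therefore convex. It is sublinear at both ends, so it is constant.

In any CAT(0) space, two lines at bounded distance bound a flat strip, which is their convex hull [BH, II.2.13]. The union of all lines at bounded distance from a given line is convex and splits as $\mathbb R\times Y$, with $Y$ a convex subset [BH, II.2.14]. This proves both assertions. ∎

**Recovering the theorem of Miao and Schroeder.** Let $X$ be a geodesic Ptolemy space that is a connected surface whose boundary consists of two parallel lines. By Theorem B, these lines bound a flat strip $\Sigma\subset X$. The strip is complete, hence closed in $X$. By invariance of domain, $\Sigma\setminus\partial X$ is also open in the connected manifold $X\setminus\partial X$. Therefore $X=\Sigma$.

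Finally, Theorem A has a local form.

**Corollary D.** *A locally compact geodesic space of finite dimension is locally CAT(0) if and only if every point has a neighbourhood satisfying the Ptolemy inequality.*

*Proof.* CAT(0) spaces are Ptolemy [FLS], which gives one direction. Conversely, given $o$, choose $R>0$ such that $\bar B(o,2R)$ is compact and Ptolemy. Every geodesic between points of $\bar B(o,R)$ lies in $\bar B(o,2R)$, so $d_o$ is convex along it. Hence $\bar B(o,R)$ is convex. It is thus a compact finite-dimensional geodesic Ptolemy space, and it is CAT(0) by Theorem A. ∎
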